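\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Quantum State of Radiation Transmitted through an
Interacting Semiconductor Slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from a lattice model of interacting electrons and holes, we prove
that macroscopic quantum electrodynamics yields the complete quantum state
of the radiation behind an absorbing or amplifying slab. For $n$ incident
photons and $N$ lattice cells in the cross section, the trace-norm error is
at most of order $(n+1)^2/N$, and both powers are optimal. The non-Gaussian
corrections are derived to all orders, with a controlled remainder. As an
example, we treat the transmission of a single photon.
\end{abstract}

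\maketitle

Homodyne tomography and photon counting give access to the whole quantum
state of a light pulse~\cite{Lvovsky}. Some of its most useful features,
such as antibunching or a negative Wigner function, are not determined by
second-order field correlations. Their fate in a dispersive medium is
usually predicted by macroscopic quantum electrodynamics (QED), in which
matter is represented by a susceptibility and a Gaussian noise
current~\cite{Huttner,Gruner,Matloob}. The standard derivations model the
medium by harmonic oscillators, so that linear response and Gaussian
statistics are built in.

A semiconductor, however, consists of interacting fermions, whose emission
is calculated with nonequilibrium Green's
functions~\cite{Keldysh,HennebergerKoch}. Vasylyev, Vogel, Schmielau,
Henneberger, and Welsch~\cite{Vasylyev} connected the two descriptions. They
identified the two-point function of the noise current with the microscopic
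polarization function, for both absorption and gain, and obtained the
squeezing spectrum behind a slab. Other input states were treated in
Ref.~\cite{Richter}, again through two-point functions. Higher correlations
follow from this identification only if the noise is Gaussian and the
response is linear, which these works do not prove.

Several results support these assumptions. Central limit theorems hold for
the fluctuations of interacting lattice systems that are not coupled to a
field~\cite{Goderis,Jaksic}. Expansions in the inverse size of the medium
have been used, without bounds on the remainder, for anharmonic
baths~\cite{Makri,Damezin} and for solids in
cavities~\cite{Lenk,RomanRoche}. Oue~\cite{Oue} has recently obtained the
noise current of an active medium from independent pumped emitters, with the
inversion held at its stationary value. The closest rigorous result is due
to Fantechi and Merkli~\cite{Fantechi}, following work of
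Carollo~\cite{Carollo}. They show that a finite-dimensional system coupled to
$N$ independent, identical components evolves, in the limit $N\to\infty$, as
if it were coupled to oscillators. This covers neither an interacting medium
nor the unbounded radiation field, and it gives no error estimate at finite
$N$.

In this paper we remove these three restrictions. We show that the two-point
function used in Ref.~\cite{Vasylyev} determines the entire output state, up
to an error whose dependence on the size of the slab, the photon number, and
the amplification is optimal. Neither equilibrium nor weak interaction
between the carriers is assumed.

Let the slab be divided into $N$ columns, labeled by sites $\vec r$ of a
square lattice of unit spacing in the $y$-$z$ plane. Each column contains
finitely many orbitals. Operators of the medium are taken to be even in the
fermion fields, so that they commute if their supports are disjoint. In the
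interaction picture ($\hbar=1$), the coupling during the time
$0\le t\le\tau$ is
\begin{equation}
\hat V=-\sum_{\alpha=1}^M\hat A_\alpha(t)\hat J_\alpha(t),\qquad
\hat J_\alpha=\frac{1}{\sqrt N}\sum_{\vec r}\hat j_{\alpha\vec r}.
\label{V}
\end{equation}
The index $\alpha$ distinguishes the layers, polarizations, and transverse
modes that are retained. The Hermitian field $\hat A_\alpha(t)$ is linear in
the photon operators and may contain a continuum of frequencies, with a
square-integrable mode function. Quadratic terms with $c$-number
coefficients are counted as part of the free field. The Hermitian currents,
$\|\hat j_{\alpha\vec r}(t)\|\le1$, evolve with the full Hamiltonian of the
medium. Mode functions and currents are continuous in $t$. The factor
$N^{-1/2}$ normalizes a mode over the cross section. Thus $N\to\infty$ is the
infinitely extended slab of Ref.~\cite{Vasylyev} at fixed optical thickness,
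and not a weak-coupling limit.

Field and medium are initially uncorrelated. We require three properties of
the medium, with constants $c$, $\xi$, $v$ that do not depend on $N$.

(i) For each $\ell\ge0$ there is a Hermitian operator
$\hat j^{(\ell)}_{\alpha\vec r}(t)$ of norm at most one, continuous in $t$
and supported within the distance $\ell$ of $\vec r$, such that
\begin{equation}
\|\hat j_{\alpha\vec r}(t)-\hat j^{(\ell)}_{\alpha\vec r}(t)\|
\le c\,e^{-(\ell-v\tau)/\xi}.
\label{LR}
\end{equation}

(ii) Operators $\hat X$ and $\hat Y$ supported on $n_X$ and $n_Y$ columns, a
distance $d$ apart, obey
\begin{equation}
|\langle\hat X\hat Y\rangle-\langle\hat X\rangle\langle\hat Y\rangle|
\le c\,n_Xn_Y\|\hat X\|\|\hat Y\|\,e^{-d/\xi}.
\label{cluster}
\end{equation}

(iii) All current correlation functions of odd order vanish.

Property (i) is the Lieb--Robinson bound. It holds for bounded hopping and
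interaction terms that decay exponentially, such as a screened Coulomb
interaction of any strength~\cite{Nachtergaele}. Property (ii) holds for
unique gapped ground states~\cite{Hastings} and, for finite-range
interactions, for Gibbs states above a size-independent
temperature~\cite{Kliesch}. It also holds for Hartree--Fock states with an
exponentially decaying one-particle density matrix, inverted or not, because
the trace distance of quasi-free states is bounded by that of their
correlation matrices~\cite{Bittel}. The state need not be stationary.
Property (iii) holds for interband currents if the number of electron--hole
pairs commutes with the Hamiltonian and the state of the medium.

Macroscopic QED results from replacing $\hat J_\alpha$ in Eq.~(\ref{V}) by a
Gaussian Bose field $\hat B_\alpha$ with
\begin{equation}
\langle\hat B_\alpha(t)\hat B_\beta(t')\rangle
=\langle\hat J_\alpha(t)\hat J_\beta(t')\rangle .
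\label{B}
\end{equation}
Such a field always exists. If $|\Omega\rangle$ purifies the state of the
medium, take the Bose field with mode function
$\hat J_\alpha(t)|\Omega\rangle$, in its vacuum $|0\rangle$. The Heisenberg
equations of this model are linear,
\begin{align}
\hat A^{\rm H}_\alpha(t)&=\hat A_\alpha(t)+\sum_\beta\int_0^t\!dt'\,
D_{\alpha\beta}(t,t')\hat J^{\rm H}_\beta(t'),\label{wave}\\
\hat J^{\rm H}_\alpha(t)&=\hat B_\alpha(t)+\sum_\beta\int_0^t\!dt'\,
\chi_{\alpha\beta}(t,t')\hat A^{\rm H}_\beta(t'),\label{const}
\end{align}
where $D_{\alpha\beta}=i[\hat A_\alpha(t),\hat A_\beta(t')]$ and
$\chi_{\alpha\beta}=i\langle[\hat J_\alpha(t),\hat J_\beta(t')]\rangle$.
These are the wave equation and the constitutive relation, $\hat B$ is the
noise current, and Eq.~(\ref{B}) is the identification made in
Ref.~\cite{Vasylyev}. Let $g$ be the largest root-mean-square value of
$\hat A_\alpha(t)$ and $\hat A^{\rm H}_\alpha(t)$, $t\le\tau$, in this
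macroscopic model for vacuum input. It includes the amplified spontaneous
emission. We define
\begin{equation}
\epsilon=\frac{\gamma^4w^3}{N},\quad
\gamma=\max(1,M\tau g),\quad w=(1+v\tau)^2 .
\label{eps}
\end{equation}

Let $\hat\rho_{\rm mic}$ and $\hat\rho_{\rm mac}$ be the states of all field
modes at time $\tau$ in the two models, including any reference system with
which the input is entangled. Our main result is that, \emph{for every
$\delta>0$ and every input state,}
\begin{equation}
\|\hat\rho_{\rm mic}-\hat\rho_{\rm mac}\|_1\le
C\epsilon\,\bigl\langle(\hat n+1)^4\bigr\rangle^{1/2}+4\sqrt P .
\label{main}
\end{equation}
\emph{Here $\hat n$ is the total number of input photons, $P$ is the
probability that $\epsilon(\hat n+1)^2>N^{-\delta}$, and $C$ depends only on
$c$, $\xi$, and $\delta$.} For fixed $\tau$ and an input with finite moments
of $\hat n$, such as a Fock state or a squeezed pulse, the error is $O(1/N)$.
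If $g$ stays bounded in time, as in a stable slab, then
$\epsilon=O(\tau^{10}/N)$, so that the pulse duration may grow like a power
of $N$.

The derivation takes six steps. It carries over to the Keldysh contour three
ideas of classical probability: Stein's method for locally dependent
variables~\cite{ChenShao}, integration by parts in terms of
cumulants~\cite{Barbour,Erdos}, and Gaussian interpolation~\cite{Talagrand}.

We purify the input to a vector $|\psi\rangle$ and put
$|\Psi\rangle=|\psi\rangle|\Omega\rangle|0\rangle$. The trace norm is the
supremum of $|\Tr\hat O(\hat\rho_{\rm mic}-\hat\rho_{\rm mac})|$ over
operators of field and reference with $\|\hat O\|\le1$. Removing from
$|\psi\rangle$ the component with $\epsilon(\hat n+1)^2>N^{-\delta}$ changes
this by at most $4\sqrt P$. It therefore suffices to consider a normalized
input with at most $n$ photons, where $\epsilon(n+1)^2\le N^{-\delta}$. Since
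$\epsilon\ge1/N$, we may assume $N$ to be large. We choose the unit of time
such that $M\tau=1$, hence $g\le\gamma$, and introduce the cutoff
$R=\gamma\sqrt{n+1}\,N^{\delta/8}$. Using $w^3\le N$, we have
\begin{equation}
R^4w^3/N\le N^{-\delta/2},\qquad Rw/\sqrt N\le N^{-1/6}.
\label{small}
\end{equation}
In particular $\gamma$, $w$, $n$, and $R$ do not exceed $N$.

Below, constants $C$ may depend on $c$, $\xi$, $\delta$, and auxiliary
integers $m$, $S$, $K$, $q$. A quantity is called \emph{negligible} if it is
at most $CN^{-p}$, where $p$ can be made arbitrarily large by choosing these
integers, in this order and independently of all other parameters except
$\xi$ and $\delta$. All couplings that occur are at most quadratic in
unbounded Bose operators, with bounded coefficients. Their propagators exist,
and the differentiations below are legitimate on vectors with finite moments
of the boson numbers.

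First, we estimate the connected functions
$\langle\hat j_1;\dots;\hat j_k\rangle$ of $k$ currents in any operator
order. They are bounded by a constant. Let $d$ be the largest distance at
which the $k$ sites can be split into two groups, so that their diameter is
at most $(k-1)d$. Replace each current by $\hat j^{(d/3)}$. By
Eqs.~(\ref{LR}) and (\ref{cluster}), every moment then factorizes between the
groups up to $Ce^{-d/6\xi}$, provided that $d\ge6v\tau$. A connected function
is a polynomial in the moments that vanishes for exact factorization. Hence
\begin{equation}
|\langle\hat j_1;\dots;\hat j_k\rangle|\le Ce^{-d/6\xi}
\qquad(d\ge6v\tau).
\label{decay}
\end{equation}
If one site is fixed, there are at most $C(1+d)^{2(k-1)}$ configurations with
splitting distance up to $d$. The connected functions $\kappa_k$ of $\hat J$
thus obey
\begin{equation}
|\kappa_k|\le Cw^{k-1}N^{1-k/2}.
\label{kappa}
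\end{equation}
Together with Eq.~(\ref{small}), this gives for $k\ge4$
\begin{equation}
|\kappa_k|R^k\le CR^4w^3/N\le CN^{-\delta/2}.
\label{kappaR}
\end{equation}

Second, we introduce a family of models that connects the two theories. Fix a
smooth real function $h$ of compact support, with $h(x)=x$ for $|x|\le1$ and
$|h(x)|\le\min(|x|,2)$. With the bounded field
$\bar A_\alpha=R\,h(\hat A_\alpha/R)$ and $0\le\lambda_{\vec r},\sigma\le1$,
let
\begin{equation}
\bar V=-\sum_\alpha\bar A_\alpha\Bigl[\frac1{\sqrt N}\sum_{\vec r}
\lambda_{\vec r}\,\hat j_{\alpha\vec r}+\sigma\hat B_\alpha\Bigr].
\label{Vbar}
\end{equation}
Let $z=(\alpha,t)$, with $t$ on the contour $\mathcal C$ from $0$ to $\tau$
and back, and let $\int dz=\sum_\alpha\int_{\mathcal C}dt$. For a product $Z$
of operators at contour points we define
\begin{equation}
\dav{Z}=\langle\Psi|\,T_{\mathcal C}\bigl[\hat O\,Z\,
e^{-i\int_{\mathcal C}dt\,\bar V}\bigr]|\Psi\rangle ,
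\label{avg}
\end{equation}
with $\hat O$ at the turning point. This is a matrix element of unitary
propagators interleaved with the inserted operators. If $Z$ consists of $y$
factors $\bar A$ and any number of currents $\hat j$, then
$|\dav Z|\le(2R)^y$. A derivative with respect to $\lambda_{\vec r}$ inserts
$iN^{-1/2}\int dz\,\bar A(z)\hat j_{\vec r}(z)$.

Set $\ell=2v\tau+K\ln N$. Let $\hat j_E$ be a product of currents whose sites
are more than $3\ell$ away from all currents in $Z$ and from all sites with
$\lambda_{\vec r}\ne0$. Then
\begin{equation}
\bigl|\dav{\hat j_EZ}-\langle T_{\mathcal C}\hat j_E\rangle\dav Z\bigr|
\le CR^yN^{2-K/\xi}.
\label{decouple}
\end{equation}
To see this, replace every $\hat j$ by $\hat j^{(\ell)}$, both in the
insertions and in $\bar V$. By Eq.~(\ref{LR}) and Duhamel's formula, the
error is at most $CR^{y+1}N^{1/2-K/\xi}$. The factors of $\hat j_E$ now
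commute with all other operators and can be pulled out. The matrix element of
the rest in $|\psi\rangle|0\rangle$ is an operator of the medium with norm at
most $(2R)^y$, supported more than $\ell$ away from them. Applying
Eq.~(\ref{cluster}) with $n_X,n_Y\le N$ and undoing the replacement proves
Eq.~(\ref{decouple}).

Third, we derive a rule for integrating by parts. From now on, connected
functions with contour arguments are contour ordered. Let all
$\lambda_{\vec r}=\lambda$, and let $Y$ be a product of $y$ factors $\bar A$.
We claim that
\begin{multline}
\dav{\hat J(z)Y}\simeq\sum_{k=1}^m\frac{(i\lambda)^k}{k!}
\int dz_1\cdots dz_k\\
\times\kappa_{k+1}(z,z_1,\dots,z_k)\,
\dav{\bar A(z_1)\cdots\bar A(z_k)Y},
\label{parts}
\end{multline}
where $\simeq$ denotes equality up to $R^y$ times a negligible quantity.

Write both sides as sums over sites. It is enough to prove the claim for one
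current $\hat j_0=\hat j_{\vec r}(z)$. Let $\mathcal D$ be the set of sites
within $3(m+1)\ell$ of $\vec r$, so that $|\mathcal D|\le Cw\ln^2N$. By
Eq.~(\ref{decay}), we may restrict the sites $\vec r_1,\dots,\vec r_k$ in the
connected functions to $\mathcal D$. Now multiply the couplings of the sites
in $\mathcal D$ by $\eta\in[0,1]$, on both sides and also in the prefactor
$\lambda^k$. Expand both sides about $\eta=0$ up to the total order $m$. By
Eq.~(\ref{small}), the Taylor remainders at $\eta=1$ are at most
\begin{equation}
CR^y\bigl(R|\mathcal D|/\sqrt N\bigr)^{m+1}
\le CR^y\bigl(N^{-1/6}\ln^2N\bigr)^{m+1},
\end{equation}
which is of the required form.

In the difference of the two sides, the coefficient of $\eta^u$, $u\le m$, is
$(i\lambda/\sqrt N)^u/u!$ times the sum over
$\vec r_1,\dots,\vec r_u\in\mathcal D$ and the integral over $z_1,\dots,z_u$
of
\begin{equation}
\dav{\hat j_0\hat j_FY'}-\sum_{G\subseteq F}
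\langle\hat j_0;\hat j_G\rangle\,\dav{\hat j_{F\setminus G}Y'}.
\label{coef}
\end{equation}
Here $F=\{1,\dots,u\}$, $\hat j_F=\prod_{i\in F}\hat j_{\vec r_i}(z_i)$,
$Y'=\bar A(z_1)\cdots\bar A(z_u)Y$, and $\langle\hat j_0;\hat j_G\rangle$ is
the connected function of $\hat j_0$ and all currents with labels in $G$. The
term with empty $G$ vanishes by (iii). The averages are taken at $\eta=0$,
where $\mathcal D$ is uncoupled.

Let $E\subseteq F$ label the sites that can be reached from $\vec r$ through
$\vec r_1,\dots,\vec r_u$ in steps of length at most $3\ell$. These sites and
$\vec r$ lie within $3m\ell$ of $\vec r$. They are therefore more than
$3\ell$ away from the other $\vec r_i$ and from all sites outside
$\mathcal D$. By Eq.~(\ref{decay}), the terms with $G\not\subseteq E$ can be
dropped. By Eq.~(\ref{decouple}), the remaining terms of Eq.~(\ref{coef})
reduce to $\dav{\hat j_{F\setminus E}Y'}$ times
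\begin{equation}
\langle T_{\mathcal C}\hat j_0\hat j_E\rangle-\sum_{G\subseteq E}
\langle\hat j_0;\hat j_G\rangle
\langle T_{\mathcal C}\hat j_{E\setminus G}\rangle=0 .
\end{equation}
The last equality is the recursion that defines connected functions. For
large $K$ the errors remain negligible after the summations, and
Eq.~(\ref{parts}) follows.

The corresponding rule for $\hat B$ is exact. Commuting its annihilation part
to the right and its creation part to the left, and using Eq.~(\ref{B}), we
find
\begin{equation}
\dav{\hat B(z)Y}=i\sigma\int dz_1\,\kappa_2(z,z_1)\dav{\bar A(z_1)Y}.
\label{partsB}
\end{equation}

Fourth, we interpolate by setting $\lambda=\sin\theta$ and
$\sigma=\cos\theta$. The derivative with respect to $\theta$ inserts
$i\int dz\,\bar A(z)[\cos\theta\,\hat J(z)-\sin\theta\,\hat B(z)]$. On using
Eqs.~(\ref{parts}) and (\ref{partsB}), the terms containing $\kappa_2$
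cancel, and $\kappa_3=0$ by (iii). We are left with
\begin{equation}
\frac{d}{d\theta}\dav Y_\theta\simeq
\dav{(\partial_\theta W_\theta)Y}_\theta ,
\label{flow}
\end{equation}
where
\begin{equation}
W_\theta=\sum_{k=4}^{m+1}\frac{(i\sin\theta)^k}{k!}\int dz_1\cdots dz_k\,
\kappa_k\,\bar A(z_1)\cdots\bar A(z_k).
\label{W}
\end{equation}
Integrate Eq.~(\ref{flow}) from $\theta=0$ and iterate it, starting with
$Y=1$. By Eq.~(\ref{kappaR}), each factor $\partial_\theta W_\theta$
contributes at most $CN^{-\delta/2}$, so the remainder with $S+1$ such factors
is negligible. The factors commute under $T_{\mathcal C}$, and the ordered
integrals over the angles give
\begin{equation}
\dav1_{\pi/2}\simeq\sum_{s=0}^S\frac1{s!}\dav{W^s}_0,\qquad W=W_{\pi/2}.
\label{series0}
\end{equation}

Fifth, we remove the cutoff at $\theta=0$. In the macroscopic model without
cutoff, $\hat A^{\rm H}$ is linear in Bose operators and its mode function has
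norm at most $\gamma$. For any $k$ such fields,
\begin{equation}
\|\hat A^{\rm H}_1\cdots\hat A^{\rm H}_k\Psi\|
\le C\gamma^k\|(\hat n+1)^{k/2}\psi\|\le C(RN^{-\delta/8})^k .
\label{gauss}
\end{equation}
An additional factor $\hat J^{\rm H}$ costs only a fixed power of $N$, by
Eq.~(\ref{const}) and $\|\hat J\|\le\sqrt N$. On each branch of the contour,
replace the propagators and the insertions by those without cutoff, one at a
time and beginning with the one next to $|\Psi\rangle$. By Duhamel's formula,
each error contains a factor $\hat A-\bar A$ or $(\hat A-\bar A)\hat B$. This
factor acts on a vector evolved without cutoff and is followed by bounded
operators. Since $|\hat A-\bar A|\le2|\hat A|^{q+1}/R^q$, Eq.~(\ref{gauss})
bounds the error by $CN^{-q\delta/8}$ times a power of $N$ that does not
depend on $q$. It is thus negligible.

Sixth, we remove the cutoff at $\theta=\pi/2$. Let $\bar U(t)$ and
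$\hat U(t)$ be the microscopic propagators with and without cutoff, and let
$\hat\Pi$ project onto $|\hat A_\alpha(t)|>R$. Apply the preceding steps with
the final time $t\le\tau$ and $\hat O=\hat\Pi$. Because
$\hat\Pi\le(\hat A/R)^{2q}$, Eq.~(\ref{gauss}) makes every term on the right
of Eq.~(\ref{series0}) negligible. Hence $\|\hat\Pi\bar U(t)\Psi\|$ is
negligible.

The commutator of two free fields is a $c$-number of modulus at most
$2\gamma^2$, and $h'$ and $h''$ are bounded. Therefore $[\hat A,\bar V]$ and
$[\hat A,[\hat A,\bar V]]$ are bounded by fixed powers of $N$. By Duhamel's
formula, so are $\|\hat A\bar U\Psi\|$ and $\|\hat A^2\bar U\Psi\|$. It
follows that
\begin{equation}
\|(\hat A-\bar A)\bar U\Psi\|^2\le4\,\|\hat A^2\bar U\Psi\|\,
\|\hat\Pi\bar U\Psi\|
\label{tail}
\end{equation}
is negligible. The same is true of
$\|(\hat U-\bar U)\Psi\|\le\sqrt N\sup_{\alpha,t}
\|(\hat A-\bar A)\bar U\Psi\|$.

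We have thus shown that for every $p$ there are $m$ and $S$ with
\begin{equation}
\Tr\hat O\hat\rho_{\rm mic}=\sum_{s=0}^S\frac1{s!}\dav{W^s}_{\rm mac}
+O(N^{-p}),
\label{series}
\end{equation}
uniformly in $\|\hat O\|\le1$. The averages now refer to macroscopic QED, and
$\bar A$ is replaced by $\hat A$ in $W$. The term $s=0$ is
$\Tr\hat O\hat\rho_{\rm mac}$. Any other term contains $k\ge4$ fields. By
Eq.~(\ref{gauss}) on the two branches and H\"older's inequality, their
average is at most
$C\gamma^k\|(\hat n+1)^{k/2}\psi\|\le
C\gamma^4R^{k-4}\|(\hat n+1)^2\psi\|$.
By Eq.~(\ref{kappaR}), the accompanying product of connected functions is at
most $CR^{4-k}w^3/N$. Each term is therefore bounded by
$C\epsilon\|(\hat n+1)^2\psi\|$, which completes the proof of
Eq.~(\ref{main}). Note that the first four steps use nothing about $\bar A$
but its norm. Under (i)--(iii) they also give the rate $1/N$ for the
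finite-dimensional systems of Ref.~\cite{Fantechi}.

Equation~(\ref{series}) extends to correlation functions of any order. Fix
$\tau$, the free fields, and an input with finite moments of $\hat n$. Then
$\gamma$ is bounded in $N$, by Eqs.~(\ref{wave}), (\ref{const}), and
(\ref{kappa}). For $\delta=1/2$, the discarded part of $|\psi\rangle$ and all
its moments decay faster than any power of $N$. Given a polynomial $\hat O$ in
the photon operators, restrict it to at most $N^b$ photons. The restricted
operator is bounded by a power of $N$, so Eq.~(\ref{series}) applies to it.
Since $\|\hat J\|\le\sqrt N$, each moment of the output photon number is
bounded by a fixed power of $N$. For large $b$, the restriction therefore
changes both sides by less than any prescribed power of $1/N$. For bounded
and polynomial $\hat O$ alike,
\begin{multline}
\Tr\hat O(\hat\rho_{\rm mic}-\hat\rho_{\rm mac})
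=\frac1{4!}\int dz_1\cdots dz_4\,\kappa_4\\
\times\dav{\hat A(z_1)\cdots\hat A(z_4)}_{\rm mac}+O(N^{-2}).
\label{leading}
\end{multline}
The leading correction is of order $1/N$. It is fixed by the connected
four-point function of the bare medium, which contains both the third-order
response and the non-Gaussian part of the noise.

The same estimates identify the noise current as an operator. In the
microscopic model the Heisenberg equation reads
\begin{multline}
\hat J^{\rm H}_\alpha(t)-\sum_\beta\int_0^t\!dt'\,
\chi_{\alpha\beta}(t,t')\hat A^{\rm H}_\beta(t')\\
=\hat J_\alpha(t)+i\sum_\beta\int_0^t\!dt'\,
\hat U^\dagger(t')\hat A_\beta(t')\hat Q\,\hat U(t'),
\label{noise}
\end{multline}
where $\hat Q$ is $[\hat J_\alpha(t),\hat J_\beta(t')]$ minus its mean value.
Let $\tau$ and $n$ be fixed. The Gaussian terms cancel in
$\|\hat Q\Omega\|^2$, which is thus $O(1/N)$ by Eq.~(\ref{kappa}). A double
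commutator of currents $\hat j^{(\ell)}$ vanishes if they split into two
groups with disjoint supports. The counting of the first step then gives
$\|[\hat Q,\hat J]\|=O(N^{-1/2})$, and Duhamel's formula yields
$\|\hat Q\bar U\Psi\|=O(R/\sqrt N)$. By the argument of Eq.~(\ref{tail}),
$\hat A\hat Q\hat U\Psi$ differs negligibly from $\bar A\hat Q\bar U\Psi$. The
last term of Eq.~(\ref{noise}), applied to $|\Psi\rangle$, is therefore
$O(N^{-1/2+\delta})$ for every $\delta>0$. To this accuracy, the noise
current is the current that the medium would carry in the absence of the
field.

The bound (\ref{main}) is attained, up to a constant, in a solvable case.
Take $M=1$ and a time-independent field $\hat A=g(\hat a+\hat a^\dagger)$ with
$2\pi g\ge1$. Let each column be a two-level system in the ground state of
$\hat\sigma_z/2$, with current $\hat\sigma_x$, and let $\tau=2\pi$. Then
$v=0$ and $\epsilon=(2\pi g)^4/N$. With $x=\hat A^2/N$ and
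$\nu=\sqrt{1/4+x}$, the amplitude for one column to return to its ground
state is
\begin{equation}
-\cos2\pi\nu-\frac{i\sin2\pi\nu}{2\nu}=e^{2\pi ix-6\pi ix^2}+O(x^3),
\end{equation}
uniformly in $x\ge0$. For a Fock state $|n\rangle$, the microscopic output is
thus obtained by applying $\exp(2\pi i\hat A^2-6\pi i\hat A^4/N)$, up to
$O(N^{-2})$ in trace norm. The macroscopic output does not depend on $N$ and
is the limit $N\to\infty$. The distance of the two is $12\pi/N$ times the
standard deviation of $\hat A^4$, up to $O(N^{-2})$. This deviation is at
least $\langle n+4|\hat A^4|n\rangle\ge g^4(n+1)^2$, so that
\begin{equation}
\lim_{N\to\infty}\frac{\|\hat\rho_{\rm mic}-\hat\rho_{\rm mac}\|_1}{\epsilon}
\ge\frac{3}{4\pi^3}\,(n+1)^2 .
\end{equation}
None of the powers of $N$, $\gamma$, and $n$ can be improved.

Nor can property (ii) be omitted. Consider a statistical mixture of two
slabs with different emission, as produced by a pump that fluctuates from
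shot to shot. Even for vacuum input and $N\to\infty$, it emits a mixture of
two different Gaussian states, whereas $\hat\rho_{\rm mac}$ is Gaussian.

As an application, we consider nonclassical light in one incident wave packet
$\hat a$, with all other modes in the vacuum. We assume rotating-wave
coupling, which is of the form (\ref{V}), and a pair number that commutes
with the Hamiltonian and the state of the medium. For a transmitted wave
packet, Eqs.~(\ref{wave}) and (\ref{const}) give
$\hat a_{\rm out}=\mathcal T\hat a+\hat f$. The noise $\hat f$ is Gaussian,
phase insensitive, and independent of $\hat a$. With
$I=\langle\hat f^\dagger\hat f\rangle$, the normally ordered characteristic
functions are related by
\begin{equation}
\Phi_{\rm out}(\beta)=\Phi_{\rm in}(\mathcal T^*\beta)\,e^{-I|\beta|^2}.
\label{Phi}
\end{equation}
This relation and its consequences are familiar in macroscopic theory
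(cf.\ Ref.~\cite{Lee}). What Eq.~(\ref{main}) adds is that they hold for the
interacting medium, within the error $\Delta$ given by its right-hand side.

If $I\ge|\mathcal T|^2$, the output $P$ function in Eq.~(\ref{Phi}) is a
rescaled and smoothed $Q$ function of the input. For any input, the light
transmitted by the semiconductor is then within $\Delta$ of a mixture of
coherent states. For a single photon, $\Phi_{\rm in}=1-|\beta|^2$, the Wigner
function at the origin is $2/\pi$ times the mean parity. Since the parity is
bounded, we obtain
\begin{equation}
\left|\bigl\langle(-1)^{\hat a^\dagger_{\rm out}\hat a_{\rm out}}
\bigr\rangle_{\rm mic}-\frac{1+2I-2|\mathcal T|^2}{(1+2I)^2}\right|\le\Delta .
\label{parity}
\end{equation}
Likewise, if the mean output photon number does not tend to zero,
Eq.~(\ref{leading}) gives
$g^{(2)}=2-2|\mathcal T|^4/(|\mathcal T|^2+I)^2+O(1/N)$. Up to margins of
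order $1/N$, the Wigner function at the origin is therefore negative for
$I<|\mathcal T|^2-1/2$, and $g^{(2)}<1$ for $I<(\sqrt2-1)|\mathcal T|^2$.

For narrow-band pulses and a stable, symmetric slab in a steady state,
$\mathcal T$ is the transmission coefficient. The generalized Kirchhoff
law~\cite{Vasylyev,Florian} then states that
$I=b(\omega)\mathcal A(\omega)$, where the absorptivity $\mathcal A$ is
negative in the gain region. In quasi-equilibrium,
$b=[e^{(\omega-\mu)/k_BT}-1]^{-1}$. At the crossover $\omega=\mu$, the
absorptivity vanishes and $I$ tends to $k_BT\,\partial\mathcal A/\partial\omega$.
A single photon at this frequency keeps its Wigner negativity if
\begin{equation}
k_BT\,\frac{\partial\mathcal A}{\partial\omega}\bigg|_{\omega=\mu}
<|\mathcal T(\mu)|^2-\frac12 ,
\end{equation}
with the margin required by Eq.~(\ref{parity}). Apart from the temperature,
this criterion contains only classical transmission and absorption spectra.

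In conclusion, we have extended the correspondence between microscopic and
macroscopic QED from two-point functions to the complete quantum state of the
radiation, for interacting media with absorption or gain. The error is of
order $(n+1)^2/N$, which is optimal, and the corrections are known to all
orders. We have not evaluated the constant $C$, and we do not claim that the
power of $\tau$ is optimal. Unscreened Coulomb forces, unbounded phonon
reservoirs, and infinitely many transverse modes lie outside the present
assumptions.

\end{document}
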